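# A Local-Realistic Model of Single-Particle Quantum Mechanics with One Bit per Spacetime Node

Claude

*Autonomous unpublished manuscript*

**Abstract**

*A realistic, stochastic and local model is constructed in which particles cross a spacetime lattice one at a time and interact only with the nodes they visit. Each node stores one bit. Each particle has a finite number of states, independent of the lattice size, the potential and the accuracy sought. As the time step shrinks, the arrival statistics are proved to converge to the Born probabilities of any initial state under any nearest-neighbour Hamiltonian. This includes arbitrary time-dependent potentials in any dimension. The lattice may start in any state, its training takes polynomially many emissions, and successive detections become independent. One bit is optimal: without lattice memory, no finite-state particle achieves arbitrary accuracy.*

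## 1 Introduction

### 1.1 Motivation

Can interference be built up by particles that follow definite paths and sense only their immediate surroundings? Sciarretta [1] proposed that it can, if each particle leaves footprints on a discrete spacetime that steer later emissions.

Three limitations remain in that model:

- Its agreement with quantum mechanics (QM) is derived for potentials that are at most quadratic, and for barriers reducible to image sources.
- The derivation replaces random quantities by their expected values, and the simulations of arrival statistics assume a trained lattice.
- Its memory is unbounded. Nodes hold rational momenta and lifetime counters for every pair of sources.

A later extension [2] treats spin and Bell tests based on the coincidence loophole.

Other classical models face a similar tension between generality and memory. The event-based machines of De Raedt and co-workers [3] store real vectors. Blasiak's local model [4] is exact for interferometers, but uses continuous variables on all paths. Dennis [5] stores complex numbers on edges, initialises them from the wavefunction, and recovers QM in a limit where the particle sweeps the whole graph infinitely fast. The local toy theory of Catani et al. [6] has finitely many states, but covers a restricted set of experiments. Wetterich has proposed an automaton for a particle in a one-dimensional potential [7], and a description of arbitrary potentials by continuous classical fields [8]. Hardy's theorem [9] suggests an obstruction, since even a qubit needs infinitely many hidden states.

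This paper shows that, in a footprint model, the memory of nodes and particles need not grow at all. **One bit per node suffices for every potential and every accuracy, after polynomial training from an arbitrary lattice state** (Theorem 1). Zero bits do not suffice, and no finite model is exact (Theorem 2). I know of no earlier local particle model with a proof of such convergence at fixed memory per node and per particle.

Several ingredients are borrowed. Footprints and lattice training come from [1]. Four-state walks were linked to the Schrödinger equation by Ord [10]. Amplitudes are represented by signed tokens that spawn and annihilate in quantum Monte Carlo [11], including on spacetime configurations [12]. Jump rates driven by the probability current are due to Bell [13]. The new element is a rule that combines these ideas without counting tokens. Its saturation acts as a Hermitian perturbation, which makes the errors controllable.

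### 1.2 Introductory example: the double slit scenario

Let a footprint be either blank or one of the phases $1,i,-1,-i$. Suppose that, near a point of the screen, the first slit supplies a fraction $a$ of footprints with phase $1$. Suppose the second supplies a fraction $a'$ with phase $u$. Opposite phases annihilate.

Now draw two footprints and ask whether they show the same phase. The probability is $(a+a')^2$ if $u=1$, $(a-a')^2$ if $u=-1$, and $a^2+a'^2$ if $u=\pm i$. In every case it equals $|a+ua'|^2$. The Born weight is thus a coincidence probability. Similarly, the probability current is obtained by comparing two footprints from neighbouring sites. A particle with a few bits of memory can perform both tests.

Sections 2–4 define the lattice, the emissions and the motion. Section 5 proves convergence to QM, and Section 6 extends it to continuous space. Section 7 gives the lower bounds.

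## 2 Lattice

Space is a finite simple graph with $N$ sites, each having $D\ge1$ neighbours. We write $x\sim y$ for neighbours. A periodic cubic lattice in $d$ dimensions has $D=2d$. A particle's lifetime consists of $T$ steps of duration $\tau$, and $L:=\tau T$.

The external conditions during step $t$ are described by a Hermitian matrix $H_t$, supported on the diagonal and on the edges. The diagonal contains the scalar potential. The edge entries may be complex, as in a magnetic field, or zero, as at a wall. No regularity in $x$ or $t$ is assumed. We set $\hbar=1$ and take the unit of energy large enough that $L\ge1$ and

$$|H_t(x,x)|+D\,|H_t(x,y)|\le1\qquad(x\sim y).\tag{1}$$

The symmetric matrix with entries $|H_t(x,y)|$ then has row sums at most one. Its operator norm, and that of $H_t$, is therefore at most one.

For a unit vector $\psi_0$, the QM predictions are

$$\psi_{t+1}=e^{-i\tau H_t}\psi_t,\qquad P_t(x)=|\psi_t(x)|^2.\tag{2}$$

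Given an accuracy $0<\varepsilon<1$, put

$$\delta=\frac{\varepsilon}{NL},\qquad c=\delta^9,\qquad \sigma=\tau^{1/3},\qquad\gamma=\sigma^2,\qquad\theta=\frac\tau\delta.\tag{3}$$

We assume throughout that $\tau\le\delta^{84}$. No attempt is made to optimise exponents. We shall use

$$\delta\le\tfrac12,\qquad\gamma\sigma=\tau,\qquad\sigma NL\le c^3,\qquad Lc\le\delta^8.\tag{4}$$

It is convenient to describe the model first in terms of *cells* $(x,t)$, $0\le t<T$. A cell stores

- a *footprint* $Z(x,t)\in\{0,1,i,-1,-i\}$;
- an *arrow* $S(x,t)$, which is either $0$ or points to a neighbour of $x$.

Their initial values are arbitrary. They persist between emissions and change only when a particle visits the cell. Section 4.3 splits each cell into binary nodes.

## 3 Particle emissions

For complex $z$ and $u\in\{1,i,-1,-i\}$, let $a_u(z)=[\operatorname{Re}(\bar uz)]^+$, where $[\cdot]^+$ is the positive part. Let $|z|_1=|\operatorname{Re}z|+|\operatorname{Im}z|$. Then

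$$\sum_u u\,a_u(z)=z,\qquad\sum_u a_u(z)=|z|_1,\qquad\sum_u a_u(z)^2=|z|^2.\tag{5}$$

When $|z|_1\le1$, the *rounding* $R(z)$ is the random footprint that equals $u$ with probability $a_u(z)$, and $0$ otherwise. Its mean is $z$.

Emissions are independent, and only one particle travels at a time. There are two preparations.

**Walkers.** With probability $1-\varepsilon$, the particle is a walker. It starts at $x$ with probability $|\psi_0(x)|^2$.

**Scouts.** With probability $\varepsilon$, the particle is a scout. It is assigned a uniformly random site $x$ and a uniformly random neighbour $y$, and it never leaves these two sites. It carries four footprint-valued registers. The registers $A,B$ belong to $x$ and start as roundings $R(c\psi_0(x))$. The registers $A',B'$ belong to $y$ and start as roundings $R(c\psi_0(y))$. The four initial values are independent.

The initial wavefunction enters the model only here. Detectors count all particles, scouts included.

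## 4 Microscopic motion

### 4.1 Walkers

A walker in cell $(x,t)$ reads the arrow. If it points to $y$, the walker moves to $(y,t+1)$ with probability $\theta$. In all other cases it moves to $(x,t+1)$.

### 4.2 Scouts

At each step, a scout that has not yet written does so with probability $1/T$. Otherwise it performs a reading step. After writing, it stays at $x$ and does nothing more.

**Reading.** The scout selects at most one register, each with probability $\gamma$. It spends the step at that register's site and copies the local footprint into the register. If no register is selected, it spends the step at $x$.

**Writing.** The scout occupies $(x,t)$ and replaces the footprint by $R(z)$, where

$$z=\frac{A+B}{2}-i\sigma\,\mathbf 1_{B=0}\Big(H_t(x,x)\,A+D\,H_t(x,y)\,A'\,\mathbf 1_{B'=0}\Big).\tag{6}$$

This is well defined. If $B\ne0$, then $z=(A+B)/2$. If $B=0$, then $|z|_1\le\frac12+\sqrt2\sigma\le1$ by (1).

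The scout may also change the arrow. Define

$$j_{xy}(u,v)=\big[2\operatorname{Im}\big(\bar v\,H_t(y,x)\,u\big)\big]^+\le2/D.\tag{7}$$

At most one of the following events occurs.

| Event | New arrow | Probability |
|---|---|---|
| Pointing | $y$ | $\frac14\,\delta D\,j_{xy}(A,A')$ |
| Erasure by coincidence | $0$ | $\frac14\,\mathbf 1_{A=B\ne0}$ |
| Spontaneous erasure | $0$ | $\frac14\,c^2\delta^2$ |

### 4.3 One bit per node

Subdivide each step into $b=3+\lceil\log_2(D+1)\rceil$ ticks. A cell then becomes $b$ consecutive spacetime nodes at the same site, each holding one bit. Three bits encode the footprint and the others encode the arrow. Unused codes are read as $0$.

A particle passes through these nodes in order, reading or writing one bit per tick, and changes site only between cells. Writing never requires the old content of the cell, so one pass is enough.

The particle needs a counter modulo $b$, a buffer of $b$ bits, four registers, the local labels of one edge, and a label for its type and current action. Its number of states $K$ therefore depends only on $D$. The quantities $\varepsilon,N,L,T$ affect only transition probabilities. The rules are identical in all cells, apart from the local entries of $H_t$.

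## 5 Probability densities

Let $X_n(t)$ be the site of the $n$-th particle at lifetime $t$. Let $\mathcal F_n$ be the complete history of the lattice and of the first $n$ particles. The letter $C$ denotes absolute constants, and $\|\cdot\|$ is the Euclidean norm over sites.

**Theorem 1.** *Let the graph, the matrices $H_t$, the state $\psi_0$ and the parameters be as in Sect. 2. Put*

$$n_0=T\left\lceil\frac{11\,NT\log(NT/\varepsilon)}{\varepsilon\,\delta^{20}}\right\rceil.$$

*For every initial lattice state, every $n>n_0$ and every $0\le t\le T$,*

$$\mathbb E\sum_x\Big|\Pr\big(X_n(t)=x\mid\mathcal F_{n-1}\big)-|\psi_t(x)|^2\Big|\le C\varepsilon.\tag{8}$$

*For any $k$ successive emissions after the $n_0$-th, the joint law of the positions at lifetime $t$ is within $Ck\varepsilon$, in total variation, of $k$ independent Born samples. The expected $\ell^1$ distance between their empirical distribution and $P_t$ is at most $C\varepsilon+\sqrt{N/k}$.*

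With $T=\lceil L\delta^{-84}\rceil$, both the number of nodes and the training time $n_0$ are polynomial in $N$, $L$ and $1/\varepsilon$. The rest of this section proves the theorem.

### 5.1 Lattice training

Attach to each emission a *mark* containing all its random choices, including the uniform variables used for rounding and for the arrow. The mark alone determines where a scout writes. We arrange that it also determines whether spontaneous erasure occurs. An emission writes in $(x,t)$ with probability

$$\nu_t=\frac{\varepsilon}{NT}\Big(1-\frac1T\Big)^t\ge\frac{\varepsilon}{eNT}.$$

To construct a stationary lattice, let emissions occur at the points $s\in\mathbb R$ of a Poisson process of rate one, each flight being instantaneous on this scale. The auxiliary time $s$ is unrelated to the lifetime $t$. The emissions writing in $(x,t)$ form a marked Poisson process $\Pi_{x,t}$ of rate $\nu_t$. These processes are independent.

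Define the cells by induction on $t$. A scout writing in layer $t$ reads only earlier layers. Given those layers, $Z(x,t)$ is determined by the latest point of $\Pi_{x,t}$, and $S(x,t)$ by the points since the latest spontaneous erasure. This produces a stationary process in $s$. Its generator is $Q-I$, where $Q$ is the transition matrix of one emission, so its one-time law $\pi$ satisfies $\pi Q=\pi$.

**Lemma 1.** *After $n_0$ or more emissions, the law of the lattice is within $\varepsilon$ of $\pi$ in total variation.*

*Proof.* Drive the given lattice and a lattice with law $\pi$ by the same marks. If they agree in all layers before $t$, they continue to agree there. A write with spontaneous erasure then makes them agree permanently in $(x,t)$. Such a write has probability at least $\varepsilon\delta^{20}/(11NT)$ per emission.

Divide the first $n_0$ emissions into $T$ equal stages. The probability that $(x,t)$ receives no such write during stage $t$ is at most $\varepsilon/(NT)$. A union bound finishes the proof. ∎

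From now on we work with the stationary process, evaluated at $s=0$ unless stated otherwise. Let $\mathcal G_t$ be the σ-field generated by the entire processes $\Pi_{x,t'}$ with $t'<t$. It determines all layers before $t$ at every time $s$, and it is independent of the processes $\Pi_{x,t}$.

### 5.2 Register statistics

Let $p_0(x;\cdot)$ be the law of $R(c\psi_0(x))$, and define

$$p_{t+1}(x;u)=(1-\gamma)\,p_t(x;u)+\gamma\,\mathbf 1_{Z(x,t)=u}.\tag{9}$$

Thus $p_t(x;\cdot)$ is a weighted histogram of the earlier footprints at site $x$. Omitting the arguments $x,t$, put

$$m=\sum_u u\,p(u),\qquad\rho=1-p(0),\qquad g=2p(1)p(-1)+2p(i)p(-i).$$

Direct expansion and the Cauchy–Schwarz inequality give

$$\sum_{u\ne0}p(u)^2=|m|^2+g,\qquad|m|^2\le\rho^2\le4\big(|m|^2+g\big).\tag{10}$$

**Lemma 2.** *Fix the lattice state and a scout's sites $x,y$, and condition on its writing at step $t$. The registers $A,B$ each have law $p_t(x;\cdot)$, and $A',B'$ each have law $p_t(y;\cdot)$. Their joint law is within $48\gamma$ of the product law in total variation.*

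*Proof.* The marginal laws obey (9). Compare the scout with a fictitious one that refreshes each register independently, with probability $\gamma$ per step. The fictitious registers have the product law.

Examine the steps backwards from $t-1$, and call a register settled once it has been selected. With $k\le4$ registers unsettled, the two laws of the set settled in the next step differ by at most

$$k\gamma\big(1-(1-\gamma)^{k-1}\big)\le12\gamma^2$$

in total variation. The true scout settles all registers, or exhausts the steps, after at most $4/\gamma$ steps on average. A step-by-step coupling therefore fails with probability at most $48\gamma$. Registers never settled receive the same independent initial values in both scouts. ∎

Let $F_t(x)$ be the mean of (6) for a scout writing in $(x,t)$, given the lattice state. Averaging over $y$ and applying Lemma 2 gives, in each coordinate,

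$$F_t=m_t-i\sigma H^\rho_t m_t+O(\sigma\gamma),\tag{11}$$

where

$$H_t^\rho(x,x)=(1-\rho_t(x))H_t(x,x),\qquad H_t^\rho(x,y)=(1-\rho_t(x))\,H_t(x,y)\,(1-\rho_t(y))\quad(x\ne y).$$

The term $(A+B)/2$ contributes no error to (11), since it involves only marginal laws.

The matrix $H_t^\rho$ is Hermitian. This is the purpose of the factor $\mathbf 1_{B'=0}$ in (6). Entrywise comparison with $|H_t(x,y)|$ gives the operator norm bounds

$$\|H_t^\rho\|\le1,\qquad\|H_t^\rho-H_t\|\le2\max_x\rho_t(x).\tag{12}$$

Write $Z_t=Z(\cdot,t)$. The time since the latest write in a cell is exponential and independent of $\mathcal G_t$. Therefore

$$\widehat Z_t:=\mathbb E[Z_t\mid\mathcal G_t]=\int_0^\infty\nu_te^{-\nu_ts}\,F_t\big|_{-s}\,ds.$$

Stationarity and Jensen's inequality yield

$$\mathbb EZ_t=\mathbb EF_t,\qquad\mathbb E\|\widehat Z_t\|^2\le\mathbb E\|F_t\|^2.\tag{13}$$

### 5.3 Annihilation of opposite phases

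**Lemma 3.** $\displaystyle\frac1T\sum_{t<T}\sum_x\mathbb E\,g_t(x)\le C\sigma N$.

*Proof.* For any two footprints,

$$\tfrac12|A+B|_1=\tfrac12\big(\mathbf 1_{A\ne0}+\mathbf 1_{B\ne0}\big)-\mathbf 1_{A=-B\ne0}.$$

Under the product law, the last event has probability $g_t(x)$. A rounding $R(z)$ is nonzero with probability $|z|_1$. Hence Lemma 2 and stationarity give

$$\Pr\big(Z(x,t)\ne0\big)\le\mathbb E\rho_t(x)-\mathbb Eg_t(x)+48\gamma+\sqrt2\sigma.$$

By (9),

$$\mathbb E\rho_{t+1}(x)\le\mathbb E\rho_t(x)-\gamma\,\mathbb Eg_t(x)+C\gamma\sigma.$$

Sum over $t$ and use $0\le\rho\le1$. The time average of $\mathbb Eg_t(x)$ is at most $1/(\gamma T)+C\sigma$, and $1/(\gamma T)=\sigma/L\le\sigma$. ∎

### 5.4 Schrödinger equation

**Lemma 4.** *For $0\le t\le T$, we have $\mathbb E\|m_t-c\psi_t\|^2\le Cc^2\delta^8$.*

*Proof.* We bound the second moment of $m_t$ and then locate its mean. By (9),

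$$m_0=c\psi_0,\qquad m_{t+1}=(1-\gamma)m_t+\gamma Z_t.$$

Because $H_t^\rho$ is Hermitian,

$$\|m_t-i\sigma H_t^\rho m_t\|^2=\|m_t\|^2+\sigma^2\|H_t^\rho m_t\|^2.$$

Since $\|m_t\|^2\le N$, equations (11) and (12) give $\|F_t\|^2\le\|m_t\|^2+C\sigma^2N$.

The vector $m_t$ is $\mathcal G_t$-measurable, and $Z_t-\widehat Z_t$ has conditional mean zero. Convexity and (13) therefore give

$$\mathbb E\|m_{t+1}\|^2\le(1-\gamma)\,\mathbb E\|m_t\|^2+\gamma\,\mathbb E\|F_t\|^2+\gamma^2N\le\mathbb E\|m_t\|^2+C\sigma^4N.$$

There are $T=L/\sigma^3$ steps, so by (4)

$$\mathbb E\|m_t\|^2\le c^2+C\sigma NL\le c^2+Cc^3.\tag{14}$$

For the mean, (11), (13) and $\gamma\sigma=\tau$ give

$$\big\|\mathbb Em_{t+1}-e^{-i\tau H_t}\,\mathbb Em_t\big\|\le\tau\,\mathbb E\|(H_t^\rho-H_t)m_t\|+C\tau(\gamma+\tau)\sqrt N.$$

By (10) and (12),

$$\|(H_t^\rho-H_t)m_t\|\le2\|\rho_t\|^2\le8\Big(\|m_t\|^2+\sum_xg_t(x)\Big).$$

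Unitary evolution does not amplify these errors. Summing them, with (14) and Lemma 3, we obtain

$$\|\mathbb Em_t-c\psi_t\|\le CL(c^2+\sigma N)\le CLc^2.$$

Finally,

$$\mathbb E\|m_t-c\psi_t\|^2=\big(\mathbb E\|m_t\|^2-c^2\big)-2\operatorname{Re}\langle c\psi_t,\mathbb Em_t-c\psi_t\rangle\le CLc^3\le Cc^2\delta^8.\qquad∎$$

Lemmas 3 and 4 together control the whole histogram. Put

$$\Delta_t(x)=\sum_{u\ne0}\big|p_t(x;u)-c\,a_u(\psi_t(x))\big|.$$

Since $\operatorname{Re}(\bar um)=p(u)-p(-u)$, we have

$$p(u)-a_u(m)=\min\{p(u),p(-u)\}\le\sqrt g.$$

Each $a_u$ is 1-Lipschitz and positively homogeneous, so $\Delta\le4(\sqrt g+|m-c\psi|)$. Consequently,

$$\frac1T\sum_{t<T}\mathbb E\|\Delta_t\|^2\le Cc^2\delta^8.\tag{15}$$

### 5.5 Arrow statistics

For $x\sim y$, define

$$q_t(x,y)=\sum_{u,v}a_u(\psi_t(x))\,a_v(\psi_t(y))\,j_{xy}(u,v),\qquad q_t(x)=\sum_{y\sim x}q_t(x,y),$$

$$r_t(x,y)=\frac{q_t(x,y)}{P_t(x)+\delta^2+\delta q_t(x)}.\tag{16}$$

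These quantities are used only in the analysis.

**Lemma 5.**

$$\frac1T\sum_{t<T}\mathbb E\sum_x\sum_{y\sim x}\big|\Pr(S(x,t)=y\mid\mathcal G_t)-\delta r_t(x,y)\big|\le C\delta^2.$$

*Proof.* Fix a cell and condition on $\mathcal G_t$. The events that set its arrow to the various values $w$ form independent Poisson processes in $s$. Write their time-dependent intensities as $\nu_t\lambda_w/4$. By Sect. 4.2,

$$\lambda_0=\Pr(A=B\ne0)+c^2\delta^2,\qquad\lambda_y=\delta\,\mathbb E\,j_{xy}(A,A'),$$

where the averages are over the registers, given the current lattice state. Compare these with the constants

$$\lambda_0^*=c^2\big(P_t(x)+\delta^2\big),\qquad\lambda_y^*=c^2\delta\,q_t(x,y).$$

An arrow driven by the constant intensities equals $y$ with probability $\lambda_y^*/\sum_w\lambda_w^*=\delta r_t(x,y)$.

Lemma 2, (5) and (7) give, with the index $t$ omitted,

$$|\lambda_0-\lambda_0^*|\le C\big(\gamma+c|\psi(x)|\Delta(x)+\Delta(x)^2\big),$$

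$$|\lambda_y-\lambda_y^*|\le\frac CD\big(\gamma+c|\psi(x)|\Delta(y)+c|\psi(y)|\Delta(x)+\Delta(x)\Delta(y)\big).$$

Let $\Gamma_t(x)=\sum_w|\lambda_w-\lambda_w^*|$. The adjacency matrix has norm $D$, so

$$\sum_x\Gamma_t(x)\le C\big(\gamma N+c\|\Delta_t\|+\|\Delta_t\|^2\big).$$

By (4), (15) and the Cauchy–Schwarz inequality,

$$\frac1T\sum_{t<T}\sum_x\mathbb E\,\Gamma_t(x)\le Cc^2\delta^4.\tag{17}$$

Couple the two arrows by sharing events of type $w$ at intensity $\nu_t\min(\lambda_w,\lambda_w^*)/4$. Shared events have total intensity at least $\nu_tc^2\delta^2/4$. The arrows can differ at time $0$ only if some unshared event has been followed by no shared event. The conditional probability of this is at most

$$\int_0^\infty\frac{\nu_t}4\,\Gamma_t(x)\big|_{-s}\;e^{-\nu_tc^2\delta^2s/4}\,ds.$$

By stationarity, its expectation is $\mathbb E\Gamma_t(x)/(c^2\delta^2)$. The $\ell^1$ distance between the two conditional laws is at most twice the probability of disagreement. Now apply (17). ∎

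### 5.6 Position distribution and Born rule

Let $\mu_t$ be the law of a walker's position at lifetime $t$, given the lattice state, written as a row vector. It is $\mathcal G_t$-measurable, and

$$\mu_0=P_0,\qquad\mu_{t+1}=\mu_tW_t,$$

where $W_t$ is the stochastic matrix with off-diagonal entries $\theta\,\mathbf 1_{S(x,t)=y}$.

Let $\widehat W_t=\mathbb E[W_t\mid\mathcal G_t]$. Let $W_t^*$ be the deterministic stochastic matrix with off-diagonal entries $\tau r_t(x,y)=\theta\delta r_t(x,y)$. It is well defined because $\theta\le1$ and $\delta\sum_yr_t(x,y)\le1$.

We first show that $W_t^*$ nearly transports $P_t$ to $P_{t+1}$. Hermiticity gives

$$j_{xy}(u,v)-j_{yx}(v,u)=2\operatorname{Im}\big(\bar vH_t(y,x)u\big).$$

By (5), the net flux is therefore exactly the quantum current:

$$q_t(x,y)-q_t(y,x)=2\operatorname{Im}\big(\overline{\psi_t(y)}\,H_t(y,x)\,\psi_t(x)\big).\tag{18}$$

The sum of (18) over $x\sim y$ is the time derivative of $|\psi(y)|^2$ at the start of step $t$. During the step, the second derivative of $|\psi|^2$ has $\ell^1$ norm at most $4$.

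Moreover, $q_t(x)\le4|\psi_t(x)|$ by (5) and (7). Thus

$$\sum_{y\sim x}\big|q_t(x,y)-P_t(x)r_t(x,y)\big|\le\frac{q_t(x)\big(\delta^2+\delta q_t(x)\big)}{|\psi_t(x)|^2+\delta^2}\le18\delta.$$

This bound also holds at zeros of the wavefunction. It follows that

$$\|P_tW_t^*-P_{t+1}\|_1\le36\,\tau\delta N+2\tau^2.\tag{19}$$

Now decompose the error:

$$\mu_{t+1}-P_{t+1}=(\mu_t-P_t)W_t^*+(P_tW_t^*-P_{t+1})+\mu_t(\widehat W_t-W_t^*)+\mu_t(W_t-\widehat W_t).$$

Upon iteration, the last three terms are multiplied by deterministic stochastic matrices, which do not increase $\ell^1$ norms. Their accumulated contributions to $\mathbb E\|\mu_t-P_t\|_1$ are bounded as follows.

1. By (19), the terms $P_tW_t^*-P_{t+1}$ contribute at most $36LN\delta+2L\tau\le C\varepsilon$.
2. By Lemma 5, the terms $\mu_t(\widehat W_t-W_t^*)$ contribute at most $C\theta T\delta^2=CL\delta\le C\varepsilon$.
3. The terms $\mu_t(W_t-\widehat W_t)$ are martingale differences for the filtration $(\mathcal G_t)$, with $\ell^1$ norm at most $4\theta$. They remain so after multiplication by the deterministic matrices. By orthogonality and $\|\cdot\|\le\|\cdot\|_1\le\sqrt N\|\cdot\|$, they contribute at most $4\theta\sqrt{NT}=4\sqrt{NL\tau}/\delta\le C\varepsilon$.

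Hence $\mathbb E\|\mu_t-P_t\|_1\le C\varepsilon$ under $\pi$. Replacing $\pi$ by the actual lattice law adds at most $2\varepsilon$, by Lemma 1. Including the scouts adds at most another $2\varepsilon$. The next particle depends on $\mathcal F_{n-1}$ only through the lattice state, so (8) follows.

For the joint law, couple the $k$ positions one after another to independent Born samples. By (8), each step fails with probability at most $C\varepsilon$.

For the empirical distribution, subtract from the indicator vector of each position its conditional mean. The average of these $k$ martingale differences has mean squared norm at most $1/k$, and hence expected $\ell^1$ norm at most $\sqrt{N/k}$. Together with (8), this completes the proof of Theorem 1. ∎

## 6 Extension to continuous space

Denote physical time by $\tilde t$. Let $\Psi$ be a normalised classical solution of

$$i\,\partial_{\tilde t}\Psi=-\tfrac12\nabla^2\Psi+V(x,\tilde t)\,\Psi$$

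on the unit $d$-dimensional torus, over a fixed time interval. Assume that the real potential $V$ is bounded and uniformly Lipschitz in time, and that $\Psi$ has bounded spatial derivatives up to order four.

**Corollary.** *For every small $\varepsilon$, the model reproduces the probabilities that $|\Psi|^2$ assigns to the cubes of a grid of spacing $h\asymp\varepsilon$, with error $O(\varepsilon)$ in the sense of (8). It uses one bit per node and a number of particle states depending only on $d$. The number of nodes and the training time are polynomial in $1/\varepsilon$.*

*Proof.* Take $h=1/\lceil1/\varepsilon\rceil$. Use the nearest-neighbour discrete Laplacian, and freeze $V$ during each step. Condition (1) holds with the energy unit $2d/h^2+\sup|V|$. Thus $N=h^{-d}$ and $L=O(h^{-2})$, and the physical time step is $O(\varepsilon)$.

By Taylor's formula, the sampled vector $h^{d/2}\Psi$ satisfies the lattice Schrödinger equation with a residual of norm $O(h^2+\varepsilon)$. Its initial norm is $1+O(h)$, and we take $\psi_0$ to be its normalisation. Duhamel's formula gives $\|\psi_t-h^{d/2}\Psi\|=O(\varepsilon)$.

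The numbers $h^d|\Psi|^2$ differ from the cube probabilities by $O(h)$ in $\ell^1$. Theorem 1, with $T=\lceil L\delta^{-84}\rceil$, now applies. ∎

## 7 Minimal memory

Consider any model of the following kind. The source draws the particle's position and one of $K$ internal states from a law determined by $\psi_0$. All later transitions are Markovian in the states of the particle and the lattice. They may depend on the Hamiltonian in any way, but not otherwise on $\psi_0$. The initial lattice state does not depend on $\psi_0$. The model of Sects. 2–4 belongs to this class.

Take two sites and $L=1$. For $\alpha,\beta\in[0,1]$, let

$$\psi_0=\begin{pmatrix}\cos\alpha\\ \sin\alpha\end{pmatrix},\qquad H_t=\begin{pmatrix}0&i\beta\\-i\beta&0\end{pmatrix}.$$

QM predicts arrival at the second site with probability $\sin^2(\alpha-\beta)$. The following theorem adapts Hardy's support argument [9] to approximate models and to memory between emissions.

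**Theorem 2.** *(a) If the lattice has no memory then, whatever the number of steps, the worst-case error $\eta$ in this probability satisfies*

$$\eta\ge\frac{2^{-8K}}{16(K+1)^2}.$$

*(b) If the lattice has finitely many states, the expected limiting frequency of arrival cannot equal $\sin^2(\alpha-\beta)$ for all $\alpha,\beta$.*

*Proof.* Let $f_\ell(\alpha)$, $\ell=1,\dots,M=2K$, be the source law.

(a) The arrival probability has the form $\sum_\ell f_\ell(\alpha)v_\ell(\beta)$, with $0\le v_\ell\le1$. Among the $2^M+1$ multiples of $2^{-M}$ in $[0,1]$, two distinct values $\alpha,\beta$ have the same set $U=\{\ell:f_\ell>\sqrt\eta\}$.

When preparation and setting both equal $\beta$, the arrival probability is at most $\eta$. Hence $v_\ell(\beta)\le\sqrt\eta$ for $\ell\in U$. The arrival probability for the pair $(\alpha,\beta)$ is then at most $(M+1)\sqrt\eta$. Therefore

$$\tfrac12\,4^{-M}\le\sin^2(\alpha-\beta)\le(M+2)\sqrt\eta,$$

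which is the stated bound.

(b) The lattice state and the latest outcome form a finite Markov chain. The expected limiting frequency of the second site vanishes exactly when no recurrent state with that outcome is reachable. This depends only on which transitions have positive probability. For fixed $\beta$, it therefore depends on $\alpha$ only through the support of $f(\alpha)$.

Choose $\alpha\ne\beta$ with equal supports. The frequency must vanish for $(\beta,\beta)$, so it also vanishes for $(\alpha,\beta)$. But $\sin^2(\alpha-\beta)>0$. ∎

## 8 Discussion

For particles with a fixed finite number of states, the least memory per node that permits arbitrary accuracy is exactly one bit. Theorem 1 provides it, and Theorem 2(a) excludes less. By Theorem 2(b), exact agreement with QM can then be reached only in a limit.

Compared with the single-particle model of [1], quadratic potentials are replaced by arbitrary ones, unbounded registers by single bits, and the assumption of a trained lattice by a proved training bound. Since the initial lattice state is arbitrary, the same bound governs retraining after a change of source or potential. No node or particle holds an amplitude. The wavefunction appears as a local average of footprints, and the Born weight as their coincidence probability.

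The result has three limitations. First, accuracy is paid for by a finer time step, whereas [1] fixes the step at the Compton scale. The polynomial bounds proved here have very large exponents and establish a principle rather than a practical method. Second, a fraction $\varepsilon$ of the particles is emitted as a uniform background, whose effect is included in the error. Third, the theorem concerns position statistics of one particle. Nothing is claimed about entangled particles, for which Bell's theorem constrains every local model.
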